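\documentclass{amsart}
\usepackage{amssymb}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\ve}{{\varepsilon}}

\begin{document}
\title[Strong approximation in averaging]{A short proof of the strong diffusion approximation in averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $X^\ve((n+1)\ve)=X^\ve(n\ve)+\ve B(X^\ve(n\ve),\xi(n))$ be a slow motion in $\bbR^d$ driven by a mixing stationary process $\xi$, and let $\bar X$ be the averaged motion. Kifer proved that $G^\ve=\ve^{-1/2}(X^\ve-\bar X)$ can be coupled with its Gaussian limit $G$ so that $E\sup_{t\leq T}|G^\ve(t)-G(t)|^{2M}=O(\ve^\delta)$, $\delta=1/(270d)$, with a matching estimate for Hasselmann's diffusion. We give a short proof which uses only textbook martingale theory and yields $\delta=M/10$ in every dimension. The coupling is obtained by stopping a continuous martingale and completing its quadratic variation to a deterministic matrix. The continuous time result for suspension flows follows from the discrete time one.
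\end{abstract}
\maketitle

\section{Introduction}\label{sec1}
Consider in $\bbR^d$ the recurrence
\begin{equation}\label{X}
X^\ve((n+1)\ve)=X^\ve(n\ve)+\ve B(X^\ve(n\ve),\xi(n)),\quad X^\ve(0)=x,
\end{equation}
where the fast motion $\xi$ is a stationary sequence, and put $X^\ve(t)=X^\ve([t/\ve]\ve)$. If $\xi$ is ergodic and $\ve$ is small, then on a bounded interval $[0,T]$ the slow motion $X^\ve$ follows the averaged motion
\begin{equation}\label{barX}
\frac{d\bar X(t)}{dt}=\bar B(\bar X(t)),\quad\bar X(0)=x,
\end{equation}
where $\bar B(y)=EB(y,\xi(0))$. Under mixing assumptions Khasminskii \cite{Kha} identified the weak limit of $\ve^{-1/2}(X^\ve-\bar X)$ as the Gaussian process
\begin{equation}\label{G}
dG(t)=\nabla\bar B(\bar X(t))G(t)dt+\sigma(\bar X(t))dW(t),\quad G(0)=0,
\end{equation}
where $W$ is a standard $d$-dimensional Brownian motion and $\sigma$ is specified below. Hasselmann \cite{Has} proposed to approximate $X^\ve$ itself by the diffusion
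\begin{equation}\label{H}
dH^\ve(t)=\bar B(H^\ve(t))dt+\sqrt\ve\,\sigma(H^\ve(t))dW(t),\quad H^\ve(0)=x.
\end{equation}
Kifer justified both approximations in the strong sense, first in $L^2$ \cite{Ki03} and then in $L^{2M}$ under conditions which admit hyperbolic dynamical systems as fast motions \cite[Theorem 2.1]{Ki24}. The proof in \cite{Ki24} linearizes \eqref{X} with the help of moment bounds for iterated sums, estimates characteristic functions by means of blocks and gaps, and applies the approximation theorem of Berkes and Philipp \cite{BP}. As is pointed out there, the last step prevents the exponent $\delta$ from growing with $M$.

Our proof needs none of these ingredients, and its exponent does grow with $M$. It rests on two observations. First, if we substitute $\bar X+\sqrt\ve G$ into the equation for $X^\ve$, then the linearization error involves $G$ rather than $X^\ve-\bar X$, and it is small just because $G$ is H\"older continuous. Secondly, if a continuous martingale $N$ starts at $0$ and its matrix bracket satisfies $\langle N\rangle(t)\leq\Sigma$ for a deterministic $\Sigma$, then
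\begin{equation}\label{Maurey}
N(t)+(\Sigma-\langle N\rangle(t))^{1/2}Z,
\end{equation}
with an independent standard normal vector $Z$, is \emph{exactly} Gaussian. Thus no central limit theorem has to be quantified, and a law of large numbers for the bracket suffices.

The fact \eqref{Maurey} comes from an argument of Maurey presented by Eldan and Lehec \cite[Section 3]{EL}, who apply it to a stopped martingale in order to bound norms of log-concave vectors. Embeddings into continuous martingales were used for the central limit theorem with independent summands in \cite{EMZ}. Completing the conditional variance of a discrete martingale is an old device, too (see \cite{Bol}, and \cite{FKS} for recent multivariate Wasserstein bounds), but there the completed sum is not Gaussian and a Lindeberg type estimate is still required. Our martingale approximation is of the kind introduced by Gordin \cite{Gor} and McLeish \cite{McL}, and freezing slow variables on short intervals is classical in averaging. We do not claim that our exponent is optimal. Better ones are known for Birkhoff sums of a fixed observable over hyperbolic maps (see \cite{FV}).

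The results are stated in Section \ref{sec2}. Section \ref{sec3} reduces the problem to a coupling of martingales, which is constructed in Section \ref{sec4}. Section \ref{sec5} deduces the continuous time version. The almost sure results of \cite{Ki24} for the product case $B(x,\xi)=\Sigma(x)\xi$ are not treated here.

\section{Preliminaries and main results}\label{sec2}
\subsection{Discrete time case}
We write $|\cdot|$ for the Euclidean and operator norms, $^*$ for the transpose, $\|\cdot\|_q$ for the $L^q$ norm, and
\[
\|Y\|_{q,T}=\big\|\sup_{0\leq t\leq T}|Y(t)|\big\|_q .
\]
Let $\xi(n)$, $n\in\bbZ$, be a stationary sequence on $(\Omega,\cF,P)$ with values in a measurable space $\cY$. Let $B:\bbR^d\times\cY\to\bbR^d$ be measurable and twice differentiable in the first variable, with
\begin{equation}\label{smooth}
|B_i|,\ |\partial_jB_i|,\ |\partial_j\partial_kB_i|\leq L\quad\text{for all }i,j,k.
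\end{equation}
Let $\cF_{m,n}\subset\cF$, $-\infty\leq m\leq n\leq\infty$, be $\sigma$-algebras which increase with the interval $[m,n]$, and put $E_k=E(\,\cdot\,|\cF_{-\infty,k})$. The dependence and approximation coefficients are
\begin{align*}
\varpi_{b,a}(n)&=\sup\{\|E_kg-Eg\|_a:\ k\geq0,\ g\text{ is }\cF_{k+n,\infty}\text{-measurable},\ \|g\|_b\leq1\},\\
\rho(a,n)&=\sup_{f,y,k}\|f(y,\xi(k))-E(f(y,\xi(k))|\cF_{k-n,k+n})\|_a,
\end{align*}
where $f$ runs over the entries of $B$ and $\nabla B$. (In \cite{Ki24} it runs over the second derivatives as well, which can only increase $\rho$.) We assume that for some $p\geq4$ and $D<\infty$,
\begin{equation}\label{mix}
\varpi_{\infty,p}(n)+\rho(p,n)\leq D\theta(n),\quad\text{where }\theta(n)=(1+n)^{-3},\ n\geq0.
\end{equation}
Put $\hat B=B-\bar B$. By Lemma \ref{mixing} below, the limit
\begin{equation}\label{A}
A(y)=\lim_{n\to\infty}\frac1n\sum_{0\leq j,k<n}E\big(\hat B(y,\xi(j))\hat B(y,\xi(k))^*\big)
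\end{equation}
exists and is bounded. Fix a Borel $d\times d$ matrix function $\sigma$ with $\sigma\sigma^*=A$. It is then bounded, and it may be degenerate. Set $\hat G^\ve=\bar X+\sqrt\ve G$.

The letter $C$ denotes constants which depend only on $d,p,L,D,T$ and, where $H^\ve$ is concerned, on the Lipschitz constant of $\sigma$. Constants $C_q$ may depend also on $q$. The bounds implied by $O(\cdot)$ have nonrandom constants of the same kind.

\begin{theorem}\label{main}
Assume \eqref{smooth} and \eqref{mix}. For every $\ve\in(0,1]$ and $x\in\bbR^d$ there is a standard Brownian motion $W=W_\ve$ on an extension of $(\Omega,\cF,P)$ such that
\begin{equation}\label{XG}
\|X^\ve-\hat G^\ve\|_{p,T}\leq C\ve^{\frac12+\frac1{20}}.
\end{equation}
The construction of $W$ does not depend on $p$. If $\sigma$ is Lipschitz continuous and $G$, $H^\ve$ are driven by any one Brownian motion, then for all $q\geq2$,
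\begin{equation}\label{HG}
\|H^\ve-\hat G^\ve\|_{q,T}\leq C_q\ve.
\end{equation}
\end{theorem}

This contains Theorem 2.1 of \cite{Ki24}, which is the case $\delta=1/(270d)$ of the moment estimates in the next statement.

\begin{corollary}\label{cor}
Let $M\geq1$ be an integer. Suppose that \eqref{smooth} holds, that $\sigma$ is Lipschitz continuous, and that
\begin{equation}\label{Kifer}
\sum_{n\geq1}n^5\big(\varpi_{K,4M}(n)+\rho(K,n)\big)<\infty
\end{equation}
for some $K\geq\max(4,2M)$. Then for every $\ve>0$ there is a standard Brownian motion on an extension of the probability space such that, for $0\leq\delta\leq M/10$,
\begin{align}
E\sup_{0\leq t\leq T}|X^\ve(t)-H^\ve(t)|^{2M}&\leq C_0\ve^{M+\delta},\label{c1}\\
E\sup_{0\leq t\leq T}|X^\ve(t)-\hat G^\ve(t)|^{2M}&\leq C_0\ve^{M+\delta},\label{c2}\\
E\sup_{0\leq t\leq T}|\ve^{-1/2}(X^\ve(t)-\bar X(t))-G(t)|^{2M}&\leq C_0\ve^{\delta},\label{c3}\\
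E\sup_{0\leq t\leq T}|\ve^{-1/2}(H^\ve(t)-\bar X(t))-G(t)|^{2M}&\leq C_0\ve^{M},\label{c4}
\end{align}
where $C_0$ does not depend on $\ve$ or $x$. With respect to the uniform metric, the $L^{2M}$ Wasserstein distance between the laws of $\ve^{-1/2}(X^\ve-\bar X)$ and $G$ is $O(\ve^{1/20})$, and their Prokhorov distance is $O(\ve^{1/25})$.
\end{corollary}

\begin{remark}
In \cite{Ki24} the indices in \eqref{Kifer} are required to be ``large enough''. This must be understood relative to the moment being estimated, as above, because no fixed finite $K$ serves all moments. Indeed, let $\gamma=7K+1$, let $\ell_j$, $j\in\bbZ$, be independent nonnegative integers with $P\{\ell_j\geq n\}=\frac12n^{-\gamma}$ for $n\geq1$, and let $\cF_{m,n}$ be generated by $\ell_m,\dots,\ell_n$. Take $d=1$ and $B(x,\xi)=\xi$, where $\xi(k)$ is the indicator of the event that $\ell_j>k-j$ for some $j\leq k$. Then $\varpi_{b,a}(n)=0$ for $n\geq1$ and $\rho(K,n)=O(n^{(1-\gamma)/K})=O(n^{-7})$, so \eqref{Kifer} holds. But $E\xi(0)<1$, and the event $\{\ell_0\geq T/\ve\}$ gives $E|X^\ve(T)-\bar X(T)|^{2M}\geq c\ve^\gamma$ for some $c>0$ and all small $\ve$. This rules out \eqref{c2} for $M>\gamma$.
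\end{remark}

\subsection{Continuous time case}\label{cont}
Let $\vartheta:\Omega\to\Omega$ preserve $P$, and let $\tau$ be a measurable roof function with $\bar L^{-1}\leq\tau\leq\bar L$. Put $\bar\tau=E\tau$ and $\Theta_k=\sum_{0\leq j<k}\tau\circ\vartheta^j$. The fast motion is now a suspension over $\vartheta$, that is, a measurable process with $\xi(\Theta_k(\omega)+u,\omega)=\xi(u,\vartheta^k\omega)$ for $u\geq0$. The slow motion solves
\[
\frac{dX^\ve(t)}{dt}=B(X^\ve(t),\xi(t/\ve)),\quad X^\ve(0)=x,
\]
where $B$ is bounded by $L$ and $L$-Lipschitz in the first variable. Set
\[
b(y,\omega)=\int_0^{\tau(\omega)}B(y,\xi(u,\omega))du,\qquad\bar b(y)=Eb(y,\cdot),\qquad\bar B=\bar b/\bar\tau.
\]
Define $\bar X$ by \eqref{barX}, and define $A=\sigma\sigma^*$ by \eqref{A} with $b(y,\vartheta^k\omega)-\tau(\vartheta^k\omega)\bar B(y)$ in place of $\hat B(y,\xi(k))$. Define $G$, $H^\ve$ and $\hat G^\ve$ as before, with $\bar b$ and $\bar X(\bar\tau\,\cdot)$ in place of $\bar B$ and $\bar X$. Constants may now depend on $\bar L$.

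\begin{theorem}\label{flow}
Suppose that the $\bbR^{d+1}$-valued field $(b,\tau)$, driven by the sequence $\vartheta^k\omega$, satisfies \eqref{smooth} and \eqref{mix}. For every $\ve\in(0,1]$ there is a standard Brownian motion on an extension of $(\Omega,\cF,P)$ such that
\[
\|X^\ve-\hat G^\ve(\cdot/\bar\tau)\|_{p,T}\leq C\ve^{\frac12+\frac1{20}}.
\]
If $\sigma$ is Lipschitz continuous, then \eqref{HG} holds, and so the same bound is valid for $X^\ve-H^\ve(\cdot/\bar\tau)$.
\end{theorem}

This is the counterpart of Theorem 2.4 of \cite{Ki24}, whose bound for the $2M$-th moments contains an additional term $\ve^{(3M-4)/2}$.

\section{Auxiliary estimates}\label{sec3}
\subsection{General lemmas}
Apart from elementary stochastic calculus, we use the following textbook facts (see \cite{Kal}, Chapters 3, 6, 17, 18 and 26).

\begin{lemma}\label{text}
{\rm(i)} (Burkholder--Davis--Gundy and Doob inequalities.) Let $q\geq2$. Vector or matrix valued martingale differences $\zeta_i$ satisfy
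\begin{equation}\label{Burk}
\big\|\max_{k\leq n}|\zeta_1+\dots+\zeta_k|\big\|_q\leq C_q\sqrt n\,\max_{i\leq n}\|\zeta_i\|_q.
\end{equation}
If $N$ is a continuous martingale in $\bbR^d$ with $N(0)=0$ and matrix bracket $\langle N\rangle$, then $\|N(t)\|_q^2$, $\|N\|_{q,t}^2$ and $\|\langle N\rangle(t)\|_{q/2}$ agree up to factors $C_q$.

{\rm(ii)} (Transfer.) Let $U',V'$ be random elements of Polish spaces and let $U$ have the law of $U'$. Then on an extension of the space carrying $U$ there is $V$ such that $(U,V)$ has the law of $(U',V')$.

{\rm(iii)} (Randomization.) For random vectors $U,V$ there is a Borel map $\phi$ such that, for a standard normal variable $Z$, the law of $\phi(u,Z)$ is the conditional law of $V$ given $U=u$.

{\rm(iv)} Every martingale of a completed Brownian filtration has a continuous version.
\end{lemma}

The mixing assumption enters only through the next lemma.

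\begin{lemma}\label{mixing}
Let $\eta_k=f(y,\xi(k))$, where $y\in\bbR^d$ and $f$ is an entry of $\hat B$ or $\nabla\hat B$. Then
\begin{equation}\label{mixingale}
\|\eta_j-E_k\eta_j\|_p+\|E_j\eta_k\|_p\leq C\theta(k-j),\quad0\leq j\leq k.
\end{equation}
The limit \eqref{A} exists and is bounded and continuous in $y$. For all $a,n\geq0$ the sum $U=\sum_{a\leq k<a+n}\hat B(y,\xi(k))$ satisfies
\begin{equation}\label{cov}
\|E_a(UU^*)-nA(y)\|_p\leq C.
\end{equation}
\end{lemma}
\begin{proof}
The variables $\eta_k$ and $\eta_{k,r}=E(\eta_k|\cF_{k-r,k+r})$ are centered and bounded by $2L$, and $\|\eta_k-\eta_{k,r}\|_p\leq\rho(p,r)$. Since $E_k$ fixes $\eta_{j,k-j}$, the first norm in \eqref{mixingale} is at most $2\rho(p,k-j)$. For $r=[(k-j)/2]$ the variable $\eta_{k,r}$ is $\cF_{j+r,\infty}$-measurable, so the second norm is at most $\rho(p,r)+2L\varpi_{\infty,p}(r)$. This proves \eqref{mixingale}.

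Let $\eta'_k$ be another such sequence and let $a\leq j\leq k$. For $r=[(j-a)/2]$ the product $\eta_{j,r}\eta'_{k,r}$ is $\cF_{a+r,\infty}$-measurable, so the same argument gives
\[
\|E_a(\eta_j\eta'_k)-E(\eta_j\eta'_k)\|_p\leq C\theta(j-a).
\]
For $l=[(j+k)/2]$ we obtain from \eqref{mixingale} that
\[
|E(\eta_j\eta'_k)|\leq\|E_a(\eta_j\eta'_k)\|_p\leq\|(\eta_j-E_l\eta_j)\eta'_k\|_p+\|E_l\eta_j\,E_l\eta'_k\|_p\leq C\theta(k-j).
\]
Using the better of the two bounds for each pair $j,k$, we get
\[
\|E_a(UU^*)-E(UU^*)\|_p\leq C\sum_{u,v\geq0}\min(\theta(u),\theta(v))\leq C.
\]
Finally, $c_k=E(\hat B(y,\xi(k))\hat B(y,\xi(0))^*)$ is continuous in $y$ and $|c_k|\leq C\theta(|k|)$. By stationarity, $E(UU^*)=\sum_{|k|<n}(n-|k|)c_k=n\sum_{k\in\bbZ}c_k+O(1)$. Hence $A=\sum_kc_k$, and \eqref{cov} follows.
\end{proof}

\subsection{Approximations}
Fix $\ve\in(0,1]$ and put $m=\lceil\ve^{-1/5}\rceil$, so that
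\[
m^{-5}\leq\ve\leq32m^{-5}.
\]
We use the coarse grid $s_j=jT/m$, $0\leq j\leq m$, and the fine grid $t_i=iT/m^3$, $0\leq i\leq m^3$. Write $\xi_u=\xi([u/\ve])$ and
\[
S(t)=\ve^{-1/2}\int_0^t\hat B(\bar X(u),\xi_u)du,\qquad\Xi(t)=\int_0^t\sigma(\bar X(u))dW(u).
\]
Let $\tilde S$ be defined as $S$, with $\nabla\hat B$ in place of $\hat B$. We approximate $S$ by the martingale $\cM(t)=E_{[t/\ve]}S(T)$, and set
\[
\zeta_i=\cM(t_i)-\cM(t_{i-1}),\qquad\cG_i=\cF_{-\infty,[t_i/\ve]},\qquad A_i=\int_{t_{i-1}}^{t_i}A(\bar X(u))du.
\]

\begin{lemma}\label{mart}
For $0\leq s\leq t\leq T$ and $1\leq i\leq m^3$,
\begin{gather}
\|S(t)-\cM(t)\|_p\leq C\sqrt\ve,\label{SM}\\
\big\|\sup_{s\leq u\leq t}|S(u)-S(s)|\big\|_p\leq C\sqrt{t-s},\label{osc}\\
\|\zeta_i\|_p\leq Cm^{-3/2},\qquad\|E(\zeta_i\zeta_i^*|\cG_{i-1})-A_i\|_{p/2}\leq Cm^{-4}.\label{zeta}
\end{gather}
The bound \eqref{osc} holds also for $\tilde S$ and for $\Xi$.
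\end{lemma}
\begin{proof}
Split the integral $S(T)$ at $t$ and apply \eqref{mixingale} to the integrand. This gives
\[
\|S(t)-\cM(t)\|_p\leq C\ve^{-1/2}\int_0^T\theta\big(|[u/\ve]-[t/\ve]|\big)du\leq C\sqrt\ve.
\]

The paths of $S$ are Lipschitz with constant $C\ve^{-1/2}$, which proves \eqref{osc} if $t-s<\ve$. Otherwise consider the points $s+k\ve$, $0\leq k\leq n=[(t-s)/\ve]$. By \eqref{SM}, the increments of $\cM$ between consecutive points have $L^p$ norms at most $C\sqrt\ve$, and the maximum of $|S-\cM|$ over these points has $L^p$ norm at most $C(n+1)^{1/p}\sqrt\ve$. So \eqref{Burk} bounds the left hand side of \eqref{osc} by $C\sqrt{n\ve}$. The proof for $\tilde S$ is the same, and for $\Xi$ we use Lemma \ref{text}(i).

The first bound in \eqref{zeta} follows from \eqref{SM} and \eqref{osc}. For the second, let $h=T/m^3$, fix $u\in[t_{i-1},t_i]$, and take $U$ from Lemma \ref{mixing} with $y=\bar X(u)$, $a=[t_{i-1}/\ve]$ and $a+n=[t_i/\ve]$. Since $\bar X$ is Lipschitz and $h^2\leq T^2\ve$,
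\[
|S(t_i)-S(t_{i-1})-\sqrt\ve U|\leq C\ve^{-1/2}(h^2+\ve)\leq C\sqrt\ve.
\]
Thus $\|\zeta_i-\sqrt\ve U\|_p\leq Cm^{-5/2}$, and by the Cauchy--Schwarz inequality $\|\zeta_i\zeta_i^*-\ve UU^*\|_{p/2}\leq Cm^{-4}$. As $|n\ve-h|\leq\ve$, \eqref{cov} yields
\[
\|E_a(\zeta_i\zeta_i^*)-hA(\bar X(u))\|_{p/2}\leq Cm^{-4}.
\]
It remains to average over $u\in[t_{i-1},t_i]$.
\end{proof}

\begin{lemma}\label{reduce}
For any standard Brownian motion $W$ on any extension of the probability space,
\begin{equation}\label{red}
\|X^\ve-\hat G^\ve\|_{p,T}\leq C\sqrt\ve\,\big(\|S-\Xi\|_{p,T}+m^{-1/2}\big).
\end{equation}
If $\sigma$ is Lipschitz continuous, then \eqref{HG} holds.
\end{lemma}
\begin{proof}
By \eqref{G}, Gronwall's inequality and Lemma \ref{text}(i), for every $q\geq2$,
\begin{equation}\label{Gmom}
\|G\|_{q,T}\leq C_q,\qquad\|G(t)-G(s)\|_q\leq C_q|t-s|^{1/2}.
\end{equation}
In particular, $g=1+\sup_{t\leq T}|G(t)|^2$ satisfies $\|g\|_q\leq C_q$. Suppressing the argument $u$, we have
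\begin{align*}
X^\ve(t)&=x+\int_0^tB(X^\ve,\xi_u)du+O(\ve),\\
\hat G^\ve(t)&=x+\int_0^t\big(\bar B(\bar X)+\sqrt\ve\,\nabla\bar B(\bar X)G\big)du+\sqrt\ve\,\Xi(t).
\end{align*}
By Taylor's formula, $B(\hat G^\ve,\xi_u)=B(\bar X,\xi_u)+\sqrt\ve\,\nabla B(\bar X,\xi_u)G+O(\ve g)$. Therefore
\[
(X^\ve-\hat G^\ve)(t)=\int_0^t\big(B(X^\ve,\xi_u)-B(\hat G^\ve,\xi_u)\big)du+\sqrt\ve\,(S-\Xi+J)(t)+O(\ve g),
\]
where $J(t)=\int_0^t\nabla\hat B(\bar X,\xi_u)G\,du$. By Gronwall's inequality, \eqref{red} will follow once we show that $\|J\|_{p,T}\leq Cm^{-1/2}$.

Replace $G$ in $J$ by $G(s_{j-1})$ on each interval $[s_{j-1},s_j)$. By \eqref{Gmom} this changes $J$ by at most $Cm^{-1/2}$ in the norm $\|\cdot\|_{p,T}$. The resulting integral is bounded, uniformly in $t$, by $\sum_{j=1}^m\chi_j|G(s_{j-1})|$, where
\[
\chi_j=\sqrt\ve\sup_{s_{j-1}\leq u\leq s_j}|\tilde S(u)-\tilde S(s_{j-1})|.
\]
Now $\chi_j\leq C/m$ by \eqref{smooth} and $\|\chi_j\|_p\leq Cm^{-3}$ by \eqref{osc}, so
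$\|\chi_j\|_{2p}\leq(\|\chi_j\|_\infty\|\chi_j\|_p)^{1/2}\leq Cm^{-2}$. By the Cauchy--Schwarz inequality the sum has $L^p$ norm at most $C/m$. This proves \eqref{red}.

In the same way, Taylor's formula for $\bar B$ gives
\[
(H^\ve-\hat G^\ve)(t)=\int_0^t\big(\bar B(H^\ve)-\bar B(\hat G^\ve)\big)du+\sqrt\ve\int_0^t\big(\sigma(H^\ve)-\sigma(\bar X)\big)dW+O(\ve g).
\]
Here $|\sigma(H^\ve)-\sigma(\bar X)|\leq C(|H^\ve-\hat G^\ve|+\sqrt\ve|G|)$. By Lemma \ref{text}(i) and H\"older's inequality, the finite function $\psi(t)=\|H^\ve-\hat G^\ve\|_{q,t}^q$ satisfies $\psi(t)\leq C_q\int_0^t\psi(u)du+C_q\ve^q$. Gronwall's inequality gives \eqref{HG}.
\end{proof}

\section{Strong approximations}\label{sec4}
\subsection{Martingale coupling theorem}
\begin{theorem}\label{coupling}
Let $p\geq4$ and $m\geq1$. Let $\zeta_1,\dots,\zeta_{m^3}$ be martingale differences in $\bbR^d$ with respect to a filtration $(\cG_i)$ which satisfy \eqref{zeta} with deterministic nonnegative definite matrices $A_i$. Put $r_j=jm^2$ and
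\[
V_j=\sum_{r_{j-1}<i\leq r_j}\zeta_i,\qquad\Sigma_j=\sum_{r_{j-1}<i\leq r_j}A_i,\qquad1\leq j\leq m.
\]
Then on an extension of the probability space there are independent centered Gaussian vectors $\Gamma_j$ with covariance matrices $\Sigma_j$ such that
\begin{equation}\label{coup}
\Big\|\max_{k\leq m}\Big|\sum_{j\leq k}(V_j-\Gamma_j)\Big|\Big\|_p\leq Cm^{-1/4},
\end{equation}
where $C$ depends only on $d$, $p$ and the constant in \eqref{zeta}.
\end{theorem}
\begin{proof}
\emph{Embedding.} By Lemma \ref{text}(iii), a copy of $(\zeta_i)$ can be generated recursively from the increments of a real Brownian motion. By transfer, we may therefore assume that our space carries a Brownian motion $\beta$ such that
\[
\zeta_i=\phi_i\big(\zeta_1,\dots,\zeta_{i-1},\beta(i)-\beta(i-1)\big)
\]
with Borel maps $\phi_i$. Let $(\cB_t)$ be the completed filtration of $\beta$. The conditional law of $\zeta_i$ given $\cB_{i-1}$ equals its conditional law given $\zeta_1,\dots,\zeta_{i-1}$, and these vectors are $\cG_{i-1}$-measurable. Hence $E(\zeta_i|\cB_{i-1})=0$, and by Jensen's inequality \eqref{zeta} holds with $\cB_{i-1}$ in place of $\cG_{i-1}$. By Lemma \ref{text}(iv),
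\[
N(t)=E(\zeta_1+\dots+\zeta_{m^3}|\cB_t)
\]
is a continuous martingale, and $N(i)=\zeta_1+\dots+\zeta_i$.

Put $Q(s,t)=\langle N\rangle(t)-\langle N\rangle(s)$. This matrix is nonnegative definite for $s\leq t$. We have $E(Q(i-1,i)|\cB_{i-1})=E(\zeta_i\zeta_i^*|\cB_{i-1})$, and $\|Q(i-1,i)\|_{p/2}\leq Cm^{-3}$ by Lemma \ref{text}(i). So in $L^{p/2}$ the matrix $Q(i-1,i)-A_i$ is a martingale difference of size $Cm^{-3}$ plus a term of size $Cm^{-4}$. Summing $m^2$ of these matrices and using \eqref{Burk} with $q=p/2\geq2$, we obtain
\begin{equation}\label{LLN}
\|\Delta_j\|_{p/2}\leq Cm^{-2},\quad\text{where }\Delta_j=|Q(r_{j-1},r_j)-\Sigma_j|.
\end{equation}
Note also that $|A_i|\leq Cm^{-3}$ by \eqref{zeta}, and so $|\Sigma_j|\leq C/m$.

\emph{Stopping.} Let $\kappa=m^{-3/2}$. The matrix $\Sigma_j+\kappa I-Q(r_{j-1},t)$ is positive definite at $t=r_{j-1}$ and decreases continuously in $t$. Let $\nu_j$ be the first time in $[r_{j-1},r_j]$ when it is singular, or $r_j$ if there is no such time. Then $\nu_j$ is a stopping time and
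\[
R_j=\Sigma_j+\kappa I-Q(r_{j-1},\nu_j)\geq0.
\]
If $\Delta_j<\kappa$, then $\nu_j=r_j$. If $\Delta_j\geq\kappa$, then
\[
|Q(\nu_j,r_j)|\leq|\Sigma_j|+\Delta_j\leq(\kappa^{-1}|\Sigma_j|+1)\Delta_j\leq C\sqrt m\,\Delta_j.
\]
Since $|R_j|\leq\kappa+\Delta_j+|Q(\nu_j,r_j)|$, it follows from \eqref{LLN} that
\begin{equation}\label{small}
\|Q(\nu_j,r_j)\|_{p/2}+\|R_j\|_{p/2}\leq C\kappa.
\end{equation}

\emph{Completion.} Take independent standard normal vectors $Z_1,\dots,Z_m$ in $\bbR^d$ which are independent of $\beta$, and set
\[
Y_j=N(\nu_j)-N(r_{j-1})+R_j^{1/2}Z_j.
\]
We find their joint law by the computation behind \eqref{Maurey}. For $w_1,\dots,w_m\in\bbR^d$ consider the real continuous martingale
\[
\Lambda(t)=\sum_jw_j^*\big(N(t\wedge\nu_j)-N(t\wedge r_{j-1})\big).
\]
Its total bracket $\langle\Lambda\rangle(r_m)=\sum_jw_j^*(\Sigma_j+\kappa I-R_j)w_j$ is bounded. By It\^o's formula, $\exp(\mathrm i\Lambda+\frac12\langle\Lambda\rangle)$ is therefore a bounded martingale with mean $1$. Integrating first with respect to the $Z_j$, we get
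\[
E\exp\Big(\mathrm i\sum_jw_j^*Y_j\Big)=E\exp\Big(\mathrm i\Lambda(r_m)-\frac12\sum_jw_j^*R_jw_j\Big)=\exp\Big(-\frac12\sum_jw_j^*(\Sigma_j+\kappa I)w_j\Big).
\]
Thus the $Y_j$ are independent centered Gaussian vectors with covariances $\Sigma_j+\kappa I$. The differences
\[
V_j-Y_j=N(r_j)-N(\nu_j)-R_j^{1/2}Z_j
\]
are martingale differences for the filtration generated by $\cB_{r_j}$ and $Z_1,\dots,Z_j$. By \eqref{small} and Lemma \ref{text}(i), their $L^p$ norms are at most $C\sqrt\kappa$.

Finally, by transfer we can write $Y_j=\Gamma_j+\sqrt\kappa Z'_j$, where the $\Gamma_j$ have the required joint law and the $Z'_j$ are independent standard normal vectors. Applying \eqref{Burk} separately to $V_j-Y_j$ and to $\sqrt\kappa Z_j'$, we bound the left hand side of \eqref{coup} by $C\sqrt{m\kappa}=Cm^{-1/4}$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main}}
Apply Theorem \ref{coupling} to the martingale differences of Lemma \ref{mart}. Then $V_j=\cM(s_j)-\cM(s_{j-1})$ and $\Sigma_j=\int_{s_{j-1}}^{s_j}A(\bar X(u))du$. So $(\Gamma_j)$ has the law of the increments of $\Xi$ along the coarse grid, and transfer provides a standard Brownian motion $W$ for which $\Gamma_j=\Xi(s_j)-\Xi(s_{j-1})$ almost surely. No step of this construction depends on $p$. By \eqref{coup} and \eqref{SM},
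\[
\big\|\max_{k\leq m}|S(s_k)-\Xi(s_k)|\big\|_p\leq Cm^{-1/4}+Cm\sqrt\ve\leq Cm^{-1/4}.
\]
By \eqref{osc}, the oscillation of $S$ or $\Xi$ on one interval $[s_{j-1},s_j]$ has $L^p$ norm at most $Cm^{-1/2}$. The largest of these oscillations therefore has $L^p$ norm at most $Cm^{1/p-1/2}\leq Cm^{-1/4}$. Hence
\[
\|S-\Xi\|_{p,T}\leq Cm^{-1/4}\leq C\ve^{1/20},
\]
and Lemma \ref{reduce} gives \eqref{XG} and \eqref{HG}.\qed

\subsection{Proof of Corollary \ref{cor}}
Let $p=\max(4,2M)$. Then $\varpi_{\infty,p}\leq\varpi_{K,4M}$ and $\rho(p,\cdot)\leq\rho(K,\cdot)$, so \eqref{Kifer} implies \eqref{mix}, the case $n=0$ being trivial. For $\ve\leq1$ we obtain \eqref{c1}--\eqref{c4} by raising \eqref{XG} and \eqref{HG} to the power $2M$. For $\ve>1$ these estimates are immediate, because each of $X^\ve$, $H^\ve$, $\hat G^\ve$ is then within $C\sqrt\ve$ of $x$ in the norm $\|\cdot\|_{p,T}$. The Wasserstein bound follows from \eqref{c3}. By \eqref{XG} and Markov's inequality for the fourth moment, the uniform distance between $\ve^{-1/2}(X^\ve-\bar X)$ and $G$ exceeds $\ve^{1/25}$ with probability at most $C\ve^{1/5-4/25}=C\ve^{1/25}$. This gives the Prokhorov bound.\qed

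\section{Continuous time case}\label{sec5}
We prove Theorem \ref{flow}, in the notation of Section \ref{cont}, by treating the elapsed time as one more slow variable.

\subsection{Discretization}
As in \cite{Ki24}, let $y^\ve$ solve \eqref{X} with $b(\cdot,\vartheta^n\omega)$ in place of $B(\cdot,\xi(n))$. Since $B$ is bounded and Lipschitz,
\[
X^\ve(\ve\Theta_{k+1})=X^\ve(\ve\Theta_k)+\ve b(X^\ve(\ve\Theta_k),\vartheta^k\omega)+O(\ve^2).
\]
With $T'=\bar LT$, the discrete Gronwall inequality gives
\begin{equation}\label{disc}
X^\ve(\ve\Theta_k)=y^\ve(k\ve)+O(\ve),\qquad k\ve\leq T'.
\end{equation}
The pair $(y^\ve(s),\ve\Theta_{[s/\ve]})$ is the discrete slow motion of the field $(b,\tau)$ started at $(x,0)$, and its averaged motion is $(\bar X(\bar\tau s),\bar\tau s)$. Let $\tilde A$ be the matrix \eqref{A} of this field. Theorem \ref{main}, applied on $[0,T']$ with the square root $\tilde A^{1/2}$, provides a Gaussian process $(G_1,G_2)$ in $\bbR^d\times\bbR$ such that
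\begin{multline*}
e=\sup_{s\leq T'}\Big(|y^\ve(s)-\bar X(\bar\tau s)-\sqrt\ve G_1(s)|\\
+|\ve\Theta_{[s/\ve]}-\bar\tau s-\sqrt\ve G_2(s)|+\ve\big(1+G_2(s)^2\big)\Big)
\end{multline*}
satisfies $\|e\|_p\leq C\ve^{\frac12+\frac1{20}}$. Here $dG_1=\nabla\bar b(\bar X(\bar\tau s))G_1ds+d\Xi_1$ and $G_2=\Xi_2$, where $(\Xi_1,\Xi_2)$ is a Gaussian martingale with covariance $\int_0^s\tilde A(\bar X(\bar\tau u))du$.

Put $v(s)=\bar B(\bar X(\bar\tau s))$ and $G=G_1-vG_2$. As $v'=\nabla\bar b(\bar X(\bar\tau s))v$,
\[
dG=\nabla\bar b(\bar X(\bar\tau s))G\,ds+d\Xi_1-v\,d\Xi_2.
\]
The $d\times(d+1)$ matrix $(I,-\bar B)$ maps $(b-\bar b,\tau-\bar\tau)$ to $b-\tau\bar B$, so $(I,-\bar B)\tilde A(I,-\bar B)^*=A$. The noise in the last equation thus has the law of $\int_0^s\sigma(\bar X(\bar\tau u))dW(u)$, and by transfer we may write it in this form. Hence $G$ is the process of Theorem \ref{flow}.

\subsection{Time change}
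Given $t\in[0,T]$, choose $k$ with $\ve\Theta_k\leq t<\ve\Theta_{k+1}$ and put $s=k\ve\leq T'$. Then $t=\bar\tau s+\sqrt\ve G_2(s)+O(e)$. The function $\bar X$ has a bounded Lipschitz derivative on the whole line, so Taylor's formula and \eqref{disc} give
\begin{align*}
\bar X(t)&=\bar X(\bar\tau s)+\sqrt\ve\,v(s)G_2(s)+O(e),\\
X^\ve(t)&=\bar X(\bar\tau s)+\sqrt\ve\,G_1(s)+O(e).
\end{align*}
Consequently $X^\ve(t)-\bar X(t)=\sqrt\ve G(s)+O(e)$.

It remains to replace $s$ by $t/\bar\tau\leq T'$. The variable $\lambda=\sup_{t\leq T}|s-t/\bar\tau|$ satisfies $\|\lambda\|_p\leq C\sqrt\ve$. By \eqref{Gmom} and Kolmogorov's continuity theorem, the $\frac14$-H\"older constant of $G$ on $[0,T']$ has $L^{2p}$ norm at most $C$. Therefore
\[
\big\|\sup_{t\leq T}|G(s)-G(t/\bar\tau)|\big\|_p\leq C\|\lambda^{1/4}\|_{2p}\leq C\ve^{1/8},
\]
which proves the first assertion of Theorem \ref{flow}. The proof of \eqref{HG} in Lemma \ref{reduce} applies without change to the drift $\bar b$.\qed

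\begin{thebibliography}{EMZ}
\bibitem[BP]{BP} I. Berkes and W. Philipp, \emph{Approximation theorems for independent and weakly dependent random vectors}, Ann. Probab. 7 (1979), 29--54.

\bibitem[Bol]{Bol} E. Bolthausen, \emph{Exact convergence rates in some martingale central limit theorems}, Ann. Probab. 10 (1982), 672--688.

\bibitem[EL]{EL} R. Eldan and J. Lehec, \emph{Bounding the norm of a log-concave vector via thin-shell estimates}, in: Geometric Aspects of Functional Analysis, Lecture Notes in Math. 2116, Springer, 2014; arXiv:1306.3696.

\bibitem[EMZ]{EMZ} R. Eldan, D. Mikulincer and A. Zhai, \emph{The CLT in high dimensions: quantitative bounds via martingale embedding}, Ann. Probab. 48 (2020), 2494--2524.

\bibitem[FKS]{FKS} X. Fang, Y. Koike and Z.-Y. Su, \emph{Martingale central limit theorems in $p$-Wasserstein distance}, arXiv:2609.11557.

\bibitem[FV]{FV} N. Fleming-V\'azquez, \emph{Rates of convergence in the multivariate weak invariance principle for nonuniformly hyperbolic maps}, arXiv:2503.16358.

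\bibitem[Gor]{Gor} M. I. Gordin, \emph{The central limit theorem for stationary processes}, Soviet Math. Dokl. 10 (1969), 1174--1176.

\bibitem[Has]{Has} K. Hasselmann, \emph{Stochastic climate models. Part I. Theory}, Tellus 28 (1976), 473--485.

\bibitem[Kal]{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, New York, 2002.

\bibitem[Kha]{Kha} R. Z. Khasminskii, \emph{On stochastic processes defined by differential equations with a small parameter}, Theory Probab. Appl. 11 (1966), 211--228.

\bibitem[Ki03]{Ki03} Yu. Kifer, \emph{$L^2$ diffusion approximation for slow motion in averaging}, Stoch. Dyn. 3 (2003), 213--246.

\bibitem[Ki24]{Ki24} Yu. Kifer, \emph{Some strong limit theorems in averaging}, Comm. Math. Phys. 405 (2024); arXiv:2209.10364.

\bibitem[McL]{McL} D. L. McLeish, \emph{Invariance principles for dependent variables}, Z. Wahrsch. Verw. Gebiete 32 (1975), 165--178.
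\end{thebibliography}
\end{document}
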